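\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}
\baselineskip=17pt

\title{A Short Proof of Hanson's Additive Correlation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset[1,N]$ be a set of integers occupying at most $p/2+O(1)$ residue classes modulo every prime $p$, and let $S$ be the set of squares in $[1,N]$. Hanson proved that their additive energy satisfies
\[E(A,S)\gg |A||S|+|A|^2\log N.\]
We give a short proof from first principles. It applies Cauchy--Schwarz once, and it takes the logarithm from the harmonic series, where the original proof quotes a mean value theorem for multiplicative functions.
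\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a non-empty set of integers in $[1,N]$, and write $A_v$ for its image in $\ZZ/v\ZZ$. If $|A_p|\leq p/2+O(1)$ for every prime $p$, then $|A|\ll\sqrt N$, by either the large sieve \cite{M} or Gallagher's larger sieve \cite{G}. This bound is attained by the squares
\[S=\{n^2:1\leq n\leq\sqrt N\},\]
and the inverse problem for the large sieve asks whether every set attaining it has a quadratic origin. One weak formulation runs as follows.

\begin{Conjecture}
If $|A|\gg\sqrt N$ and $|A_p|\leq(p+1)/2$ for every prime $p$, then a positive proportion of $A$ lies in $q(\ZZ)$ for a single quadratic $q\in\QQ[x]$.
\end{Conjecture}

\noindent For variants and partial results, see \cite{CL,CMPY,GH,HV}.

Hanson \cite[Theorem 1.2]{H} gave evidence for the conjecture in terms of the additive energy
\[E(A,S)=|\{(a,b,s,t)\in A\times A\times S\times S:a+s=b+t\}|.\]
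Our purpose is to give a simpler proof of his theorem.

\begin{Theorem}[Hanson]\label{Main}
Let $A\subset[1,N]$ be a set of integers such that
\[|A_p|\leq\frac p2+\eps(p)\]
for every prime $p$, where $0\leq\eps(p)\leq C$. Then
\[E(A,S)\gg|A||S|+|A|^2\log N,\]
with an implied constant depending only on $C$. Consequently $E(A,S)\gg|A||S|\log N$ whenever $|A|\gg\sqrt N$.
\end{Theorem}

The proof is built around the weights
\begin{equation}\label{Weights}
h(d)=\mu(d)^2\prod_{p\mid d}\lr{\frac{p}{|A_p|}-1}\geq0,
\end{equation}
familiar from Montgomery's bound $|A|\ll N/\sum_{d\leq\sqrt N}h(d)$ in \cite{M}. Here $\mu^2$ is the indicator function of the square-free integers. We show by direct counting that, with no hypothesis on the sets $A_p$,
\[E(A,S)\geq\frac{|A|^2}{32}\sum_{d\leq\sqrt N/2}\frac{h(d)}d.\]
Under the hypothesis of the theorem we have $h(p)\geq1-O(1/p)$, so the last sum is at least a constant multiple of the harmonic sum. Three comments will place this argument relative to earlier work.

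First, we retain Hanson's basic idea. Two nearby elements of $A$ that are congruent modulo $v$ give rise to a difference of squares, and such pairs are more plentiful when $v$ is composite. As in \cite{H}, this leads to a sum of the shape $\sum_{v\leq x}v^2/|A_v|$. The proof of Lemma \ref{Harmonic} uses two standard devices. One is the comparison of $\sum\mu(q)^2/\varphi(q)$ with the harmonic series, known from proofs of the Brun--Titchmarsh inequality (see, for instance, \cite{LR}). The other is the comparison of two multiplicative functions by convolution.

Second, two parts of the original proof disappear. The larger is the mean value theorem. The sum over $v$ is dominated by $v\asymp x$. To reach this range, Hanson quotes an asymptotic formula with main term of order $(\log x)^2$ and error $O(\log x)$ from \cite[Corollary A.6]{FI}, and subtracts its values at two points far enough apart to overcome the error. We need no asymptotic formula. Because $h\geq0$, we can write $v=dm$, let the free variable $m$ account for the size of $v$, and use a crude lower bound for the sum over $d$. The other part is the parity argument, in which $A$ is restricted to one class modulo $4$ and factorizations of the wrong parity are traded for suitable ones. The identity $4uv=(v+u)^2-(v-u)^2$ makes this unnecessary. In addition, one application of Cauchy--Schwarz does the work of two, and the constant comes out explicitly.

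Third, Hanson's two applications of the theorem have recently been strengthened by other arguments. Croot, Mao, Pohoata and Yip \cite{CMPY} find $\exp(c\sqrt{\log N}/\log\log N)$ elements of $A$ in the image of one quadratic when $|A|\gg\sqrt N$. Croot, Mao, Pohoata, Sheffer and Yip \cite{CMPSY} save more than any power of $\log N$ for ill-distributed Sidon sets. The quantities $p/|A_p|-1$ also occur in a lower bound of Hisatsuga, Miyazaki and Pohoata \cite{HMP} for the energy of $A$ modulo a square-free integer. These statements do not contain Theorem \ref{Main}, and the only earlier proof of it that we know is Hanson's.

Our proof uses less than the theorem assumes. We record this because it costs nothing, and we claim no priority for it.

\begin{Corollary}
Let $1\leq z\leq\sqrt N/2$. Suppose that $|A_p|\leq p/2+\eps(p)$ for the primes $p\leq z$, where $\eps(p)\geq0$ and $\sum_{p\leq z}\eps(p)/p^2\leq K$. Then
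\[E(A,S)\geq\frac{|A|^2\log z}{32e^{4K+2}}.\]
\end{Corollary}

\begin{proof}
Keep only the terms $d\leq z$ in Lemma \ref{Counting}, and apply Lemma \ref{Harmonic}. The product there is at most $e^{4K+2}$, since $1+t\leq e^t$ and $\sum_pp^{-2}<1$.
\end{proof}

\section{Lemmas and Proofs}

Throughout, $A\subset[1,N]$ is a non-empty set of integers and $h$ is given by (\ref{Weights}). The first lemma holds for every such set.

\begin{Lemma}\label{Counting}
With $x=\sqrt N/2$, we have
\[E(A,S)\geq\frac{|A|^2}{32}\sum_{d\leq x}\frac{h(d)}d.\]
\end{Lemma}

\begin{proof}
Given a positive integer $v\leq x$, colour each $a\in A$ by the pair
\[\lr{a\bmod 4v,\ \left\lceil\frac{a}{4v^2}\right\rceil}.\]
The first entry takes at most $4|A_v|$ values. The second takes at most $\lceil N/(4v^2)\rceil\leq N/(2v^2)$ values, because $4v^2\leq N$. By Cauchy--Schwarz, at least $|A|^2v^2/(2N|A_v|)$ ordered pairs $(a,b)\in A\times A$ are monochromatic, counting those with $a=b$. For each such pair, $a-b=4uv$ for an integer $u$ with $|u|<v$, and so
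\[a+(v-u)^2=b+(v+u)^2.\]
Since $0<v\pm u<\sqrt N$, both squares lie in $S$, and $v$ is the mean of their positive square roots. Distinct triples $(v,a,b)$ therefore give distinct quadruples counted by $E(A,S)$, whence
\begin{equation}\label{Pairs}
E(A,S)\geq\frac{|A|^2}{2N}\sum_{v\leq x}\frac{v^2}{|A_v|}.
\end{equation}

A class in $A_v$ reduces to a class in $A_p$ for each prime $p\mid v$. By the Chinese Remainder Theorem, it follows that
\[\frac v{|A_v|}\geq\prod_{p\mid v}\frac p{|A_p|}=\prod_{p\mid v}(1+h(p))=\sum_{d\mid v}h(d).\]
Writing $v=dm$, and using $h\geq0$ and $\sum_{m\leq y}m=\frac12\lfloor y\rfloor(\lfloor y\rfloor+1)\geq y^2/4$ for $y\geq1$, we get
\[\sum_{v\leq x}\frac{v^2}{|A_v|}\geq\sum_{d\leq x}d\,h(d)\sum_{m\leq x/d}m\geq\frac{x^2}4\sum_{d\leq x}\frac{h(d)}d.\]
Substitute this into (\ref{Pairs}) and recall that $x^2=N/4$.
\end{proof}

The second lemma is where the hypothesis on $A_p$ enters.

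\begin{Lemma}\label{Harmonic}
Let $z\geq1$, and suppose that $|A_p|\leq p/2+\eps(p)$ with $\eps(p)\geq0$ for every prime $p\leq z$. Put $\delta(p)=(4\eps(p)+2)/p^2$. Then
\[\log z\leq\Bigl(\sum_{d\leq z}\frac{h(d)}d\Bigr)\prod_{p\leq z}(1+\delta(p)).\]
\end{Lemma}

\begin{proof}
For $p\leq z$ we have $h(p)\geq\frac{p-2\eps(p)}{p+2\eps(p)}\geq1-\frac{4\eps(p)}p$, so that
\[\frac1p+\frac1{p^2}+\frac1{p^3}+\cdots\leq\frac1p+\frac2{p^2}\leq\frac{h(p)}p+\delta(p).\]
Grouping the integers $n\leq z$ by the product $q$ of their distinct prime factors gives
\[\log z\leq\sum_{n\leq z}\frac1n\leq\sum_{q\leq z}\mu(q)^2\prod_{p\mid q}\lr{\frac{h(p)}p+\delta(p)}\leq\Bigl(\sum_{d\leq z}\frac{h(d)}d\Bigr)\prod_{p\leq z}(1+\delta(p)).\]
To check the last step, expand both sides. The left side is the sum of the non-negative terms $\frac{h(d)}d\prod_{p\mid k}\delta(p)$ over pairs $(d,k)$ with $dk\leq z$ and $dk$ square-free, and each such pair also occurs on the right.
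\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The quadruples with $a=b$ and $s=t$ show that $E(A,S)\geq|A||S|$. This suffices when $N<16$, since then $|A|^2\log N\ll|A|$. When $N\geq16$, take $z=\sqrt N/2\geq N^{1/4}$ in Lemma \ref{Harmonic}. The product there is at most $\exp\bigl((4C+2)\sum_pp^{-2}\bigr)\leq e^{4C+2}$, so Lemma \ref{Counting} yields
\[E(A,S)\geq\frac{|A|^2\log N}{128e^{4C+2}}.\]
Averaging the two lower bounds proves the first assertion. The second follows from it because $|S|\leq\sqrt N$.
\end{proof}

\end{document}
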